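\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observations}[theorem]{Observations}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hspace*{\fill}$\Box$\endtrivlist}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{A Lyapunov function approach to Painlev\'e IV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van der Put and Top deduced from a Riemann--Hilbert correspondence that PIV has the Painlev\'e property and that its Okamoto--Painlev\'e space is a moduli space of rank two connections. We give an elementary proof of both statements, for all parameters. A weighted mean of the three Hamiltonians of the symmetric form satisfies a linear differential inequality along straight segments, and this makes the Painlev\'e flow complete. The moduli space is matched with Okamoto's space chart by chart. No path is deformed and no inverse monodromy problem is solved.
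\end{abstract}

\section*{Introduction}
The subject of this paper is Theorem 2.7 of Van der Put and Top \cite{PT}. It concerns the equation PIV, written as
\begin{equation}\label{P4}
q''=\frac{(q')^2}{2q}+\frac32q^3+tq^2+\frac{t^2+4\theta_\infty}{8}\,q-\frac{(\theta_0-1)^2}{8q},\qquad t\in T=\C ,
\end{equation}
with arbitrary $\theta_0,\theta_\infty\in\C$. The theorem says that all solutions are meromorphic on $T$, and that a moduli space $\mathcal M^+(\theta_0,\theta_\infty)$ of connections, foliated by the isomonodromic families, is the Okamoto--Painlev\'e space of (\ref{P4}). The proof in \cite{PT} depends on the existence of a differential module with given Stokes data. The proofs of meromorphy in \cite{FZ,DSS} also depend on an inverse problem.

Direct proofs of meromorphy are given in \cite{St,HY,Sh,Ch}; see also \cite{GLS}. The usual scheme goes back to Painlev\'e and Hukuhara. One adds a rational correction to the Hamiltonian, bounds the result along a path that ends at a supposed singularity, and concludes in coordinates adapted to a pole. The correction has poles of its own. The path must be led around these, possibly infinitely often, while its length is kept finite; see \cite{Sh,Ke}.

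We keep this scheme but remove that step, by using a function which is not holomorphic. If $f_0,f_1,f_2$ are the variables of the symmetric form of PIV and $h_0,h_1,h_2$ its Hamiltonians, this function is
\[W=\frac{|f_0|^2h_0+|f_1|^2h_1+|f_2|^2h_2}{|f_0|^2+|f_1|^2+|f_2|^2}.\]
One application of the quotient rule gives $\dot W=O(1+|W|)$ along straight segments, and this is the only differential inequality needed. The closest relative of $W$ known to us is the distance function of \cite{DJ,JR}. That function is patched together from the reciprocal of the energy and several Jacobians, and is estimated separately near each curve at infinity.

Section 1 is a complete proof of the Painlev\'e property. Section 2 gives the isomorphism with $\mathcal M^+(\theta_0,\theta_\infty)$. Section 3 shows that it respects the foliations and ends with the full statement, Theorem \ref{main}. Apart from textbook facts, we quote only the existence of sectorial solutions of a linear system, and only in Section 3.

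The new ingredient is $W$ with its estimate. The symmetric form and its Hamiltonians are those of \cite{NY}, up to normalization. Charts of the kind used here are due to Takano and his coauthors \cite{MMT}. The normal forms of Section 2 are variants of those in \cite{PT}, and the two lemmas of Section 3 follow standard arguments of isomonodromy theory \cite{JMU}.

\section{The symmetric form and the space $E$}
Put $s=t/2$ and
\[\alpha_0=\frac{\theta_0-1}{2},\qquad \alpha_1=\frac{2-\theta_0+\theta_\infty}{4},\qquad \alpha_2=\frac{2-\theta_0-\theta_\infty}{4},\]
so that $\alpha_0+\alpha_1+\alpha_2=\frac12$. {\it Throughout, $(i,j,k)$ is a cyclic permutation of $(0,1,2)$.} The {\it symmetric form} is the system
\begin{equation}\label{sym}
f_i'=f_i(f_j-f_k)+\alpha_i,\qquad f_0+f_1+f_2=s.
\end{equation}
We view it as a vector field, with $t'=1$, on the space $U=\C^3$ with coordinates $f_0,f_1,f_2$. It implies
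\begin{equation}\label{prod}
(f_if_j)'=f_if_j(f_j-f_i)+\alpha_if_j+\alpha_jf_i .
\end{equation}
In terms of $q=-f_0$ and $u=f_1-f_2$ the system reads
\[q'=qu-\alpha_0,\qquad u'=\tfrac12\big((q+s)^2-u^2+\theta_\infty\big)+q(q+s).\]
Where $q\neq0$, substituting $u=(q'+\alpha_0)/q$ shows that it is equivalent to (\ref{P4}).

\subsection{The charts of $E$}
The {\it Okamoto--Painlev\'e space} $E\to T$ of \cite{O} is the union of $U$ and three more copies $U_0,U_1,U_2$ of $\C^3$. The chart $U_i$ has coordinates $(t,x,y)$, and its part $x\ne0$ is glued to the part $f_j\neq0$ of $U$ by
\begin{equation}\label{chart}
x=1/f_j,\qquad y=f_j(f_if_j+\alpha_i),\qquad\mbox{so that}\quad f_i=x(xy-\alpha_i).
\end{equation}
Thus $E\setminus U$ consists of three disjoint planes $D_i=\{x=0\}\subset U_i$, and $f_0,f_1,f_2$ are meromorphic on $E$.

This is the familiar construction by nine blow-ups (see \cite[\S2.1]{JR}), written in coordinates. Indeed, complete the plane $f_0+f_1+f_2=s$ to $\mathbb P^2$. Then $(x,f_i/f_j)$ are coordinates at the point at infinity of the line $f_i=0$. Blowing up the origin three times in succession produces the coordinates $(x,f_i)$, $(x,f_if_j+\alpha_i)$ and $(x,y)$. One removes the line at infinity and the first two exceptional curves of each of the three chains. In particular $E$ is Hausdorff.

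By (\ref{sym}) and (\ref{prod}), the vector field is given on $U_i$ by
\begin{equation}\label{xy}
\begin{aligned}
x'&=1-sx-(2\alpha_i+\alpha_j)x^2+2x^3y,\\
y'&=sy+2(2\alpha_i+\alpha_j)xy-3x^2y^2-\alpha_i(\alpha_i+\alpha_j).
\end{aligned}
\end{equation}
So it is holomorphic on $E$ and transversal to each $D_i$. Its maximal integral curves are the {\it leaves} of $E$.

\subsection{The function $W$}
Put $P=f_0f_1f_2$ and $h_i=P+\alpha_kf_j-\alpha_jf_k$. From (\ref{sym}) one finds $P'=\sum_i\alpha_if_jf_k$ and
\begin{gather}
h_i'=\tfrac12f_jf_k,\qquad h_k-h_j=\tfrac12f_i-\alpha_is,\label{h}\\
f_jf_k'-f_kf_j'=3P-sf_jf_k+\alpha_kf_j-\alpha_jf_k.\label{wr}
\end{gather}
The coordinate $y$ of $U_i$ is related to $h_j$ by
\begin{equation}\label{hy}
h_j=(f_k/f_j)\,y-\alpha_kf_i .
\end{equation}
On $D_i$ we have $f_i=0$ and $f_k/f_j=-1$. Hence $h_j$ and $h_k$ are holomorphic along $D_i$, with values $-y$ and $-y-\alpha_is$, whereas $h_i$ has a pole. This suggests giving $h_i$ a weight that vanishes with $f_i$. On $U\setminus\{0\}$ we define
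\[w_i=|f_i|^2,\qquad \rho=(w_0+w_1+w_2)^{1/2},\qquad W=\rho^{-2}\sum_iw_ih_i .\]
Clearly $|P|\le\rho^3$ and $W=P+O(\rho)$.

\begin{lemma}\label{bound}
Suppose that a solution of {\rm(\ref{sym})} is holomorphic and satisfies $\rho\geq1$ at every point of a half-open segment $[t_1,t_*)\subset\C$. Then $W$ is bounded on this segment.
\end{lemma}
\begin{proof}
Write $t=t_1+\epsilon r$ with $|\epsilon|=1$ and $r$ real, and let a dot denote $d/dr$. The quotient rule gives
\[\dot W=\rho^{-2}\sum_iw_i\dot h_i+\rho^{-4}\sum_i(w_j\dot w_k-w_k\dot w_j)(h_k-h_j).\]
By (\ref{h}) the first sum equals $\frac12\epsilon\bar sP$. Since
\[w_j\dot w_k-w_k\dot w_j=2\,{\rm Re}\big(\epsilon\,\overline{f_jf_k}\,(f_jf_k'-f_kf_j')\big),\]
each term of the second sum is at most
\[2\,|f_jf_k'-f_kf_j'|\cdot|\tfrac12P-\alpha_isf_jf_k|\]
in absolute value. Both factors are $O(|P|+\rho^2)$, by (\ref{wr}) and because $s$ is bounded. Using first $|P|\le\rho^3$ and then $P=W+O(\rho)$, we get
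\[\dot W=O(1+|P|^2/\rho^4)=O(1+|P|/\rho)=O(1+|W|).\]
So $\log(1+|W|^2)$ has a bounded derivative on a bounded interval.
\end{proof}

\begin{lemma}\label{proper}
A sequence in $U$ along which $\rho\to\infty$, while $t$ and $W$ stay bounded, has a subsequence that converges in $E$.
\end{lemma}
\begin{proof}
Pass to a subsequence on which $|f_i|\le|f_j|,|f_k|$ for a fixed $i$. Since $f_0+f_1+f_2$ is bounded, eventually $|f_j|,|f_k|\geq\rho/4$. Now $P=O(\rho)$ gives $f_i\to0$, and therefore $f_k/f_j\to-1$. By (\ref{h}), $h_k-h_j=O(1)$ and $h_i-h_j=O(\rho)$. Hence
\[W-h_j=\rho^{-2}\big(w_i(h_i-h_j)+w_k(h_k-h_j)\big)\]
is bounded. So $h_j$ is bounded, and by (\ref{hy}) so is $y$. As $x\to0$, the sequence is bounded in $U_i=\C^3$.
\end{proof}

\begin{proposition}\label{complete}
Every leaf of $E$ is the image of a holomorphic section $T\to E$. Consequently every local solution of {\rm(\ref{P4})} extends meromorphically to $T$, and the flow is an analytic isomorphism $E(0)\times T\to E$, where $E(0)$ is the fibre above $t=0$.
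\end{proposition}
\begin{proof}
Let $\phi$ be an integral curve, parametrized by $t$ in an open disk $\Delta$ of finite radius, and let $t_*\in\partial\Delta$. By transversality, $\phi(t)\notin U$ for only countably many $t$. Choose a segment $[t_1,t_*)\subset\Delta$ which contains none of these.

There are points $t_n\to t_*$ on the segment such that $\phi(t_n)$ converges in $E$. If $\rho$ does not tend to $\infty$ along the segment, this is clear. If it does, shorten the segment so that $\rho\ge1$ and apply Lemmas \ref{bound} and \ref{proper}.

By Cauchy's existence theorem, applied near the limit point, there is a $\delta>0$ such that for all large $n$ the integral curve through $\phi(t_n)$ exists for $|t-t_n|<\delta$. Thus $\phi$ extends to a disk centred at $t_*$. If two such disks meet, their intersection meets $\Delta$, so the extensions agree. Hence $\phi$ extends to a larger disk concentric with $\Delta$. There is therefore no finite maximal radius, and $\phi$ extends to $T$.

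The function $q=-f_0\circ\phi$ is meromorphic by (\ref{chart}). The flow $E(0)\times T\to E$ is holomorphic and bijective, hence an isomorphism.
\end{proof}

\section{Charts for the moduli space $\mathcal M^+(\theta_0,\theta_\infty)$}
We recall the definition from \cite[\S2.1]{PT}. On the bundle $\mathcal V=Oe_1\oplus O(-[0])e_2$ over $\mathbb P^1$ one considers the operators $z\frac{d}{dz}+A$, where
\[A=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\quad a=\sum_{n=0}^2a_nz^n,\quad b=\sum_{n=-1}^2b_nz^n,\quad c=c_1z+c_2z^2\neq0,\]
subject to
\begin{equation}\label{inf}
\begin{gathered}
a_2^2+b_2c_2=1,\qquad 2a_1a_2+b_2c_1+b_1c_2=2s,\\
2a_0a_2+a_1^2+b_1c_1+b_0c_2=\theta_\infty+s^2.
\end{gathered}
\end{equation}
Near $z=0$ we use the basis $e_1,ze_2$ of $\mathcal V$. In this basis the matrix of the operator is holomorphic and has trace $1$. Its value at $0$ is
\[A_0=\begin{pmatrix}a_0&b_{-1}\\c_1&1-a_0\end{pmatrix}.\]
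One requires that $\theta_0/2$ is an eigenvalue of $A_0$. A {\it level structure} is a line $\ell\subset\ker(A_0-\theta_0/2)$. For $\theta_0\neq1$ there is only one. For $\theta_0=1$ it amounts to the invariant line of formal sections used in \cite[Observations 2.2]{PT}, because $n+A_0-\frac12$ is invertible for $n\geq1$.

The space $\mathcal M^+=\mathcal M^+(\theta_0,\theta_\infty)$ is the quotient of the variety of triples $(t,A,\ell)$ by the group $G$ of base changes $e_1\mapsto e_1$, $e_2\mapsto\mu e_2+(\xi_0+\xi_1z^{-1})e_1$. Note that ${\rm Aut}(\mathcal V)=\C^*G$.

The factor $\mu$ rescales $c$. An element with $\mu=1$ fixes $c$ and acts by
\begin{equation}\label{act}
a\mapsto a-(\xi_1+\xi_0z)(c_1+c_2z),\qquad \ell=(\ell_1:\ell_2)\mapsto(\ell_1-\xi_1\ell_2:\ell_2).
\end{equation}
Hence $G$ acts freely. Each normalization in the next proof is achieved by a unique element of $G$, which depends regularly on the triple. The normalized triples therefore form charts of $\mathcal M^+$.

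\begin{proposition}\label{iso}
Put $\gamma=\alpha_1+\alpha_2=1-\theta_0/2$. The formulas
\begin{equation}\label{Phi}
\begin{gathered}
a=z^2+(s-2f_2)z+\gamma,\qquad b=4(f_2z+f_1f_2-\alpha_2),\\
c=z(z+f_0),\qquad \ell=(0:1)
\end{gathered}
\end{equation}
define a map $U\to\mathcal M^+$ which extends to an analytic isomorphism $\Phi:E\to\mathcal M^+$ over $T$.
\end{proposition}
\begin{proof}
If $\ell=(1:0)$, then $c_1=0$ and so $c_2\ne0$. Thus $\mathcal M^+$ is the disjoint union of the following three parts.

\smallskip\noindent
{\it The part $c_2\ne0$, $\ell\neq(1:0)$.} Normalize $c_2=a_2=1$ and $\ell=(0:1)$. The condition on $\ell$ says $b_{-1}=0$ and $a_0=\gamma$, and (\ref{inf}) determines $b_2,b_1,b_0$. The coordinates $t,c_1,a_1$ are free. Writing $c_1=f_0$ and $a_1=s-2f_2$ gives (\ref{Phi}). So this open part is isomorphic to $U$.

\smallskip\noindent
{\it The part $\ell=(1:0)$.} On $c_2\neq0$ normalize instead $c_2=1$, $a_2=-1$, $a_1=-s$, and consider the open subset where $\ell=(1:m)$. The condition on $\ell$ determines $a_0$ and $c_1$, and (\ref{inf}) determines $b_2,b_1,b_0$. So $(t,m,b_{-1})$ are free coordinates, and our part is $m=0$. The triple (\ref{Phi}) is brought to this form by $\xi_0=2$, $\xi_1=2f_1$, which gives $a_0=\gamma-2f_0f_1$ and $\ell=(-2f_1:1)$. Since $a_0+mb_{-1}=\theta_0/2$, we find in the coordinates of $U_0$
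\[m=-x/2,\qquad b_{-1}=-4y.\]
Hence $\Phi$ is holomorphic along $D_0$ and maps $D_0$ bijectively onto this part.

\smallskip\noindent
{\it The part $c_2=0$.} On $c_1\neq0$ normalize $c_1=1$ and $a_0=a_1=0$. Then $b_{-1}$ and $\ell$ are determined. Eliminating $b_1,b_2$ from (\ref{inf}) leaves the equation
\begin{equation}\label{hyp}
a_2^2=(1-sc_2)^2+\theta_\infty c_2^2-b_0c_2^3 .
\end{equation}
So our part consists of two planes $c_2=0$, $a_2=\pm1$, and $(t,c_2,b_0)$ are local coordinates along each. By (\ref{act}), the point $z=-c_1/c_2$ and the value of $a$ at this point are invariant under $G$. For (\ref{Phi}) they are $-f_0$ and $\gamma-f_0u$. This gives $c_2$ and $a_2$, and then (\ref{hyp}) gives $b_0$:
\begin{gather*}
c_2=1/f_0,\qquad a_2=(f_2-f_1)/f_0+\gamma/f_0^2,\\
b_0=4P+2\gamma u+\theta_\infty f_0-\gamma^2/f_0=4h_0+\theta_\infty s-\gamma^2/f_0 .
\end{gather*}
These functions are holomorphic along $D_1$ and $D_2$. By the remark after (\ref{hy}), $(c_2,a_2,h_0)$ equals $(0,-1,-y-\alpha_1s)$ on $D_1$ and $(0,1,-y)$ on $D_2$. Hence $D_1$ and $D_2$ are mapped bijectively onto the two planes.

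\smallskip
We have shown that $\mathcal M^+$ is a manifold and that $\Phi$ is a holomorphic bijection. So $\Phi$ is an isomorphism.
\end{proof}

\section{The monodromy data and the fibres of $RH$}
It remains to show that $\Phi$ turns the leaves of $E$ into the isomonodromic families.

\subsection{The space $\mathcal R^+$}
Put $\sigma={\rm diag}(1,-1)$, $\Omega=\frac12(z^2+tz+\theta_\infty\log z)$, $\Gamma=e^{\pi{\rm i}\theta_\infty\sigma}$ and $\beta=e^{\pi{\rm i}\theta_0}$. By (\ref{inf}), the eigenvalues of $A$ are $\pm z\frac{d\Omega}{dz}+O(z^{-1})$ at $\infty$. The classical theory of an irregular singular point with distinct leading eigenvalues (\cite{Si}, \cite[\S\S2--3]{JMU}) gives the following.

\begin{quote}
The equation $(z\frac d{dz}+A)Y=0$ has a formal solution $\hat Fe^{-\Omega\sigma}$ with $\hat F\in{\rm GL}_2(\C[[z^{-1}]])$, unique up to a constant diagonal factor on the right. For each $n\in\mathbb Z$ there is a unique solution $Y_n=F_ne^{-\Omega\sigma}$ with $F_n\sim\hat F$ in the sector $|\arg z-(2n+1)\frac\pi4|<\frac\pi2$. The Stokes matrix $S_n=Y_{n-1}^{-1}Y_n$ is unipotent, lower triangular for odd $n$ and upper triangular for even $n$. In a holomorphic family, the coefficients of $\hat F$ can locally be chosen holomorphic in the parameters. Then the $Y_n$ are holomorphic in the parameters, and the expansions are locally uniform in them.
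\end{quote}
One has $Y_4(ze^{-2\pi{\rm i}})=Y_4(z)M$ with $M=\Gamma S_1S_2S_3S_4$.

At $z=0$, put $\lambda=\theta_0/2$, unless $\theta_0\in\{2,3,\dots\}$, in which case put $\lambda=1-\theta_0/2$. Then $A_0$ has the eigenvalues $\lambda$ and $1-\lambda$, and $2\lambda\notin\{2,3,\dots\}$. So $n+A_0-\lambda$ is invertible for $n\geq1$. By the method of Frobenius, each vector in $\ker(A_0-\lambda)$ is the value at $0$ of a unique holomorphic local section $v$ of $\mathcal V$ such that $z^{-\lambda}v$ is a solution. Take $v(0)\neq0$, with $v(0)\in\ell$ if $\theta_0=1$, and write $z^{-\lambda}v=Y_4l$ with $l\in\C^2$. The line $L=\C l$ is well defined and lies in $\ker(M-\beta)$.

The tuple $(S_1,\dots,S_4,L)$ is the {\it monodromy data}. Replacing $\hat F$ by $\hat Fd$, with $d$ diagonal, changes $S_n$ into $d^{-1}S_nd$ and $L$ into $d^{-1}L$.

\begin{lemma}\label{rigid}
Suppose that $(t,A,\ell)$ and $(t,\tilde A,\tilde\ell)$ have the same monodromy data, for some choice of formal solutions. Then $g=Y_4\tilde Y_4^{-1}$ is an automorphism of $\mathcal V$ which carries the second triple to the first.
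\end{lemma}
\begin{proof}
The matrix $g$ is single valued and equals $F_n\tilde F_n^{-1}$ for $0\le n\le4$. So it is holomorphic and invertible on $\mathbb P^1\setminus\{0\}$. It intertwines the two operators and maps $\tilde v$ to a constant multiple of $v$.

Complete $v$ and $\tilde v$ to local bases of $\mathcal V$ at $0$, of determinant $1$ with respect to $e_1,ze_2$. In these bases both operators have holomorphic upper triangular matrices with diagonal $(\lambda,1-\lambda)$, and $g$ is upper triangular. The intertwining relation shows that the diagonal of $g$ is constant and that, for the remaining entry $\eta$, the function $z\frac{d\eta}{dz}+(2\lambda-1)\eta$ is holomorphic at $0$. Since $n+2\lambda-1\neq0$ for integers $n<0$, the Laurent series of $\eta$ has no negative powers. Thus $g\in{\rm Aut}(\mathcal V)$. It maps $\tilde\ell$ to $\ell$, by the choice of $v$ if $\theta_0=1$ and by uniqueness of the level structure otherwise.
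\end{proof}

Call a tuple {\it split} if all $S_n=1$ and $L$ is a coordinate axis. The monodromy data of a triple is never split. Otherwise $\hat F$ and $\hat F\sigma$ would give the same data, and by Lemma \ref{rigid} the non-scalar automorphism $Y_4\sigma Y_4^{-1}$ would fix the triple, whereas $G$ acts freely.

Let $\mathcal R^+$ be the space of the non-split tuples with $L\subset\ker(M-\beta)$, modulo diagonal matrices. It need not be separated. Its charts are obtained by making one of the four Stokes entries, or the slope of $L$, equal to $1$. The monodromy data define a holomorphic map $RH:\mathcal M^+\to\mathcal R^+$.

\begin{observations} Comparison with the conventions of {\rm\cite{PT}}.\\
{\rm Two adjustments have been made for integer parameters. Neither changes $\mathcal M^+$.

(1) For $\theta_0\in\{2,3,\dots\}$ and scalar $M$, the exponent $\theta_0/2$ used in \cite{PT} does not single out a line of solutions. This is the reason for our choice of $\lambda$. For non-scalar $M$ there is only one possible $L$.

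(2) In \cite{PT} all tuples with $S_1=\dots=S_4=1$ are omitted. Our $\mathcal R^+$ has one more point if $\Gamma$ is the scalar $\beta=\pm1$, and is the same otherwise. This point does occur. For $\theta_0=2$ and $\theta_\infty=0$, equation (\ref{P4}) has the solution $q=-t/2$, with $f_1=f_2=0$. Then (\ref{Phi}) is $z^2+sz$ times a constant matrix, and its Stokes matrices are trivial.}
\end{observations}

\subsection{Leaves and isomonodromic families}
\begin{lemma}\label{const}
The map $RH\circ\Phi$ is constant on every leaf.
\end{lemma}
\begin{proof}
A leaf meets the $D_i$ in a discrete set, so it suffices to prove local constancy in $U$. Let $A$ be as in (\ref{Phi}) and put
\[B=\frac12\begin{pmatrix}z+u&4f_2\\z&-z-u\end{pmatrix}.\]
The operators $z\frac d{dz}+A$ and $\frac d{dt}+B$ commute. Indeed, this means
\[a'=\tfrac z2(1+b)-2f_2c,\qquad b'=4f_2a-(z+u)b,\qquad c'=\tfrac z2+(z+u)c-za,\]
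and these identities follow from (\ref{sym}) and (\ref{prod}). Hence $Y_n'+BY_n=Y_nC_n$ with $C_n$ independent of $z$, that is,
\[e^{-\Omega\sigma}C_ne^{\Omega\sigma}=F_n^{-1}(F_n'+BF_n)-\tfrac z2\sigma .\]
The right side is $O(z)$ and has an asymptotic expansion independent of $n$. Each of $e^{2\Omega}$ and $e^{-2\Omega}$ grows exponentially on some ray of the sector. So $C_n$ is a diagonal matrix $C$, independent of $n$. After multiplying $\hat F$ by $\exp(-\int C\,dt)$ we have $Y_n'+BY_n=0$ for all $n$, and the $S_n$ are constant.

In the basis $e_1,ze_2$ the matrix $B$ is holomorphic at $0$, and its value there preserves $\ell=(0:1)$. So $v'+Bv$ is holomorphic at $0$, with value in $\ell$ if $\theta_0=1$. Moreover $z^{-\lambda}(v'+Bv)=Y_4l'$ is a solution. By uniqueness $v'+Bv$ is a multiple of $v$. Thus $l'\in\C l$, and $L$ is constant.
\end{proof}

\begin{theorem}\label{main}
Let $\theta_0,\theta_\infty\in\C$. Every local solution of {\rm PIV} extends to a meromorphic function on $\C$. The map $\Phi$ is an analytic isomorphism over $T$ from the Okamoto--Painlev\'e space $E$ onto $\mathcal M^+(\theta_0,\theta_\infty)$. It takes the leaves of $E$ to the non-empty fibres of $RH$, and each of these projects isomorphically onto $T$.
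\end{theorem}
\begin{proof}
In view of Propositions \ref{complete} and \ref{iso} and Lemma \ref{const}, we only have to see that distinct leaves have distinct images in $\mathcal R^+$. They meet $E(0)$ in distinct points, and $RH\circ\Phi$ is injective on $E(0)$ by Lemma \ref{rigid}.
\end{proof}

The isomorphism from which the theorem is derived in \cite{PT} (Corollary 2.5 there) now becomes a consequence. We neither need nor prove the explicit description of the image of $RH$ given there.

\begin{corollary}
The image $\mathcal R^+(\theta_0,\theta_\infty)$ of $RH$ is open in $\mathcal R^+$, and $(RH,t):\mathcal M^+\to\mathcal R^+(\theta_0,\theta_\infty)\times T$ is an analytic isomorphism.
\end{corollary}
\begin{proof}
Under $\mathcal M^+\cong E(0)\times T$, the map is the product of an injective holomorphic map $E(0)\to\mathcal R^+$ and the identity of $T$. An injective holomorphic map between manifolds of equal dimension is an open embedding. So it suffices that $\mathcal R^+$ is a smooth surface. This holds if the map $(S_1,\dots,S_4,l)\mapsto(M-\beta)l$, with $l\ne0$, is submersive at its non-split zeros.

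At a zero where it is not submersive, some row vector $p\neq0$ annihilates its differential. Consider the rank one matrices $X_n=S_{n+1}\cdots S_4\,lp\,\Gamma S_1\cdots S_n$ for $0\le n\le4$. Varying $l$ gives $pM=\beta p$, so $X_4=\beta lp=\Gamma X_0\Gamma^{-1}$. Varying $S_n$ shows that $X_n$ is triangular of the same shape as $S_n$. The same then holds for $X_{n-1}=S_nX_nS_n^{-1}$. The shapes alternate, so all $X_n$ are diagonal. Having rank one, they have distinct eigenvalues, and this forces $S_n=1$. Finally $lp$ is diagonal, so the tuple is split.
\end{proof}

\end{document}
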